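\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Shed}{\textsc{Shed}}
\newcommand{\Fill}{\textsc{Fill}}

\title{Fair and Efficient Chore Allocation is Tractable up to Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-freeness up to one item (EF1) and fractional Pareto optimality (fPO) are standard benchmarks of fairness and efficiency for indivisible chores with additive costs.
Mahara (SODA 2026) proved that they can always be met together, but finding such an allocation was recently shown to be PPAD-complete.
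The hardness paper asks whether a $(1+1/\eps)$-EF1 and $(1+\eps)$-fPO allocation can be computed in polynomial time for every fixed $0<\eps\le 1$.
We answer this question affirmatively, for any number of agents.
Our algorithm is deterministic and combinatorial, its running time is polynomial in the input size and $1/\eps$, and it works for all rational $\eps>0$.
Hence either approximation factor can be brought arbitrarily close to $1$ while the other remains a constant.
\end{abstract}

\section{Introduction}

A group that shares out unpleasant tasks wants two things from the outcome.
Nobody should feel worse off than a colleague, and no effort should be wasted.
For indivisible items, the first goal is usually formalized as \emph{envy-freeness up to one item} (EF1)~\cite{lipton,budish}: once an agent drops one of her chores, she finds her bundle no more costly than any other.
A strong form of the second goal is \emph{fractional Pareto optimality} (fPO): no reallocation, even one that splits chores, helps one agent without hurting another.

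For goods, an allocation with both properties exists and can be found in pseudo-polynomial time~\cite{bkv}.
For chores, existence was open for years, until Mahara~\cite{mahara} proved it by a fixed-point argument.
A recent paper~\cite{ppad} shows that the corresponding search problem is PPAD-complete.

It is therefore natural to relax both requirements.
An allocation is $\beta$-EF1 if the envy left after dropping one chore is at most a factor $\beta$.
It is $\gamma$-fPO if no fractional allocation improves every agent by a factor $\gamma$.
The relative errors covered by the hardness results of~\cite{ppad} vanish as the number of agents grows, and that paper poses the following problem as its Open Question~5.
\begin{quote}
\emph{For every fixed $0<\eps\le 1$, can one compute a $(1+1/\eps)$-EF1 and $(1+\eps)$-fPO allocation of chores in polynomial time?}
\end{quote}

\subsection{Our Results}

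We consider $n$ agents with arbitrary non-negative additive costs for $m$ chores, where $n$ is part of the input.
We settle the question with exactly the requested factors, and with a running time that is also polynomial in $1/\eps$.

\medskip
\noindent{\bf Main Result 1.} \emph{For every $0<\eps\le1$, a $(1+1/\eps)$-EF1 and $(1+\eps)$-fPO allocation can be computed in time polynomial in the input size and $1/\eps$.}

\medskip
\noindent
For instance, a $2$-EF1 and $2$-fPO allocation can be found in polynomial time.
Nothing in our proof needs $\eps\le 1$.
Taking $\eps=1/\delta$ gives the other half of the trade-off, in which fairness is nearly exact.

\medskip
\noindent{\bf Main Result 2.} \emph{For every $0<\delta\le1$, a $(1+\delta)$-EF1 and $(1+1/\delta)$-fPO allocation can be computed in polynomial time.}

\medskip
\noindent
Together, the two results cover every pair of constants $\beta,\gamma>1$ with $(\beta-1)(\gamma-1)\ge 1$.
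In both cases the algorithm also outputs agent weights that certify the efficiency guarantee.

\paragraph{Technical Novelty.}
The obstacle identified in~\cite{ppad} is that a matching which secures efficiency may hand an expensive chore to an agent who still has much other work.
We avoid it by making that other work a fixed multiple of the agent's efficient work throughout the algorithm.

Every bundle has two parts.
The \emph{fair part} is built by round-robin and may be arbitrarily inefficient.
The \emph{efficient part} is maintained by an ascending auction and may cause arbitrary envy.
We keep each agent's efficient part at least $1/\eps$ times as costly as her fair part, which gives efficiency.
Whenever somebody has efficient work to spare, the auction routes the surplus to the place where it is needed for the next round-robin pick.
When nobody has any to spare, the ratio is at most $1/\eps$ up to one chore, which gives fairness.

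A polynomial-time auction keeps prices only approximately right, and this alone would miss the requested constants.
We recover the loss by running the auction on $n+1$ equal slices of each chore.
Up to $n$ slices can then be ignored when we round back to whole chores, and one ignored slice per agent pays for the error.

\subsection{Related Work}

For goods, Caragiannis et al.~\cite{mnw} proved that maximizing the Nash social welfare yields an EF1 and Pareto optimal allocation.
Barman et al.~\cite{bkv} gave a market-based pseudo-polynomial algorithm, and a polynomial-time version that approximates both properties.
For chores, round-robin is EF1~\cite{aziz}.
Polynomial-time algorithms that add Pareto optimality are known for bivalued costs~\cite{eps,gmq22} and for a constant number of agents~\cite{mahara}.
Garg et al.~\cite{gmq25} used earning-restricted equilibria to prove the existence of Pareto optimal allocations that are $(n-1)$-EF1, or $2$-approximately envy-free up to two chores.
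For divisible chores, competitive equilibria are envy-free and efficient~\cite{bmsy}, and they can be approximated in polynomial time~\cite{bcm}.

Our algorithm combines several known tools.
Certifying efficiency by weights and prices is standard; see, e.g.,~\cite{bkv}.
The idea of balancing the agents' costs, rather than their earnings, while moving chores along cheapest edges appears in the work of Freeman et al.~\cite{freeman} on equitable allocations.
The small weight increments follow Bertsekas' auction algorithm~\cite{bertsekas}, and our rounding adapts the slot construction of Shmoys and Tardos~\cite{st}.
What we add is the coupling of such an auction with a round-robin process that sets its targets, and the rounding slack that makes the constants exact.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m$ chores.
Chore $j$ has a rational cost $c_{ij}\ge0$ for agent $i$, and $c_i(S)=\sum_{j\in S}c_{ij}$.
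An \emph{allocation} $\mathbf A=(A_1,\dots,A_n)$ is a partition of $M$.
A \emph{fractional allocation} $\mathbf x$ consists of numbers $x_{ij}\ge0$ with $\sum_i x_{ij}=1$ for every $j$, and it costs agent $i$ the amount $c_i(x_i)=\sum_j c_{ij}x_{ij}$.
We abbreviate $S\cup\{j\}$ and $S\setminus\{j\}$ to $S+j$ and $S-j$.

\begin{definition}[$\beta$-EF1]
Let $\beta\ge1$.
An allocation $\mathbf A$ is \emph{$\beta$-EF1} if, for all distinct agents $i,k$ with $A_i\neq\emptyset$, some $j\in A_i$ satisfies
\[
c_i(A_i-j)\le \beta\cdot c_i(A_k).
\]
\end{definition}

\begin{definition}[$\gamma$-fPO]
Let $\gamma\ge1$.
An allocation $\mathbf A$ is \emph{$\gamma$-fPO} if no fractional allocation $\mathbf x$ satisfies $\gamma\cdot c_i(x_i)\le c_i(A_i)$ for all $i\in N$, with strict inequality for some $i$.
\end{definition}

The cases $\beta=1$ and $\gamma=1$ are EF1 and fPO.
Given positive \emph{weights} $w_1,\dots,w_n$, the \emph{price} of chore $j$ is
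\[
p_j=\min_{i\in N}w_ic_{ij},
\]
and we write $p(S)=\sum_{j\in S}p_j$.
Prices always refer to the current weights.

\begin{lemma}\label{lem:certificate}
If $\sum_i w_i\,c_i(A_i)\le\gamma\cdot p(M)$ for some positive weights, then $\mathbf A$ is $\gamma$-fPO.
\end{lemma}
\begin{proof}
Every fractional allocation has $\sum_i w_i\,c_i(x_i)\ge p(M)$.
An allocation $\mathbf x$ witnessing that $\mathbf A$ is not $\gamma$-fPO would therefore give
$\gamma\cdot p(M)\le\gamma\sum_i w_i\,c_i(x_i)<\sum_i w_i\,c_i(A_i)$.
\end{proof}

Until Appendix~\ref{app:general}, we assume that all costs are positive and that $m\ge n$.
The appendix removes both assumptions.
We let $C$ denote the ratio of the largest cost to the smallest.

\section{Computing a $(1+1/\eps)$-EF1 and $(1+\eps)$-fPO Allocation}

Both main results are contained in the following theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance and a rational $\eps>0$, computes a $(1+1/\eps)$-EF1 allocation $\mathbf A$ and positive weights such that
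\begin{equation}\label{eq:certificate}
\sum_{i\in N} w_i\,c_i(A_i)\le(1+\eps)\cdot p(M).
\end{equation}
In particular, $\mathbf A$ is $(1+\eps)$-fPO.
The running time is polynomial in $1/\eps$ and the encoding length of the instance and of $\eps$.
\end{theorem}

The algorithm has two ingredients: round-robin, in which the agents take turns picking a cheapest remaining chore, and efficient allocations with balanced costs.
We first note that neither gives constant factors by itself, even for two agents.

\begin{example}
Let $t\ge 2$ and $m=2t$.
Every chore costs $1$ for both agents, except the last, which costs $2$ for agent~1 and $t^2$ for agent~2.
Round-robin starting with agent~1 results in costs $t$ and $t^2+t-1$.
Giving the last chore to agent~1 and all others to agent~2 results in costs $2$ and $2t-1$.
So the round-robin allocation is not $(t/2)$-fPO.

Now let each of the first $t$ chores cost $1$ for agent~1 and $t$ for agent~2, and let each of the other $t$ chores cost $1/t$ for agent~1 and $1$ for agent~2.
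Give the first group to agent~1 and the second to agent~2.
Both agents have cost $t$, and the weights $(t,1)$ certify fPO.
However, $c_1(A_2)=1$, so the allocation is not $\beta$-EF1 for any $\beta<t-1$.
\end{example}

\subsection{Warm-up Analysis}

To see where the factors come from, suppose for a moment that the chores are divisible.
We can then average a fair division and an efficient one.
This subsection is only motivation and is not used in the proof.

Let $E_i=c_i(M)/n$ be the cost of the equal split to agent $i$.
Choose a fractional allocation $\mathbf y$ that minimizes $t=\max_i c_i(y_i)/E_i$.
In any minimizer all $n$ ratios equal $t$, since an agent with a smaller ratio could take a little work from everybody else.
It follows that $\mathbf y$ is Pareto optimal.
Now split a $\theta$ fraction of every chore equally and divide the rest according to $\mathbf y$, where $\theta\in(0,1)$ solves $(1-\theta)t=\theta/\eps$.
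The cost of agent $i$ is
\[
\theta E_i+(1-\theta)tE_i=\Big(1+\frac1\eps\Big)\theta E_i=(1+\eps)(1-\theta)\,c_i(y_i).
\]
Every other bundle costs her at least $\theta E_i$, so her envy is at most a factor $1+1/\eps$.
Her cost is also at most $1+\eps$ times her cost in the Pareto optimal allocation $\mathbf y$.

With indivisible chores there is no equal split, and no equation to solve for $\theta$.
We replace the equal split by an initial segment of round-robin.
We lengthen this segment one pick at a time, for as long as the remaining chores can keep everybody's efficient part large enough.

\subsection{The Algorithm}

Fix the parameters
\[
K=n+1,\qquad \lambda=\frac1\eps+\frac1{mK},\qquad \eta=\frac{\eps}{mK(\lambda+1)}.
\]
They satisfy
\begin{equation}\label{eq:parameters}
(1+\eta)\Big(1+\frac1\lambda\Big)=1+\frac{1+\eps/(mK)}{\lambda}=1+\eps.
\end{equation}

\paragraph{The fair part.}
The agents take \emph{turns} in the cyclic order $1,\dots,n,1,\dots$
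We write $D_k$ for the set of chores that agent $k$ has taken in completed turns, and $R=M\setminus\bigcup_k D_k$ for the remaining chores.
At the start of her turn, the \emph{picker} $i$ names a chore $g\in R$ that is cheapest for her.
This chore is \emph{pending}: it stays in $R$ until the turn is completed.
We let $U_k$ be the total cost to $k$ of the chores she has named.
Thus $U_i=c_i(D_i+g)$ for the picker, and $U_k=c_k(D_k)$ for everybody else.

\paragraph{The efficient part.}
Every chore $j$ is cut into $K$ \emph{slices}, each of which costs $c_{kj}/K$ for agent $k$.
Slices of chores in $R$ are held by the agents.
The \emph{load} $\ell_k$ of agent $k$ is her total cost for the slices she holds.

\begin{definition}[Overloaded]
Agent $k$ is \emph{overloaded} if she holds more than $K$ slices and her load without her costliest slice is at least $\lambda U_k$.
\end{definition}

An overloaded agent can give up any one slice and still have at least $K$ slices and load at least $\lambda U_k$.
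The auction uses two operations.
\begin{itemize}
\item $\Shed(k)$. If $k$ holds a slice of a chore $j$ with $w_kc_{kj}>p_j$, hand one such slice to an agent $k'$ with $w_{k'}c_{k'j}=p_j$. Otherwise, multiply $w_k$ by $1+\eta$.
\item $\Fill(h)$. While $h$ is not overloaded, do the following. If some agent $k$ is overloaded, call $\Shed(k)$. If no agent is overloaded, \emph{halt} Algorithm~\ref{alg:main}.
\end{itemize}
During $\Fill(h)$, agent $h$ is never the argument of $\Shed$.
Hence she loses no slice and her weight does not change.

\begin{algorithm}[ht]
\caption{Round-robin coupled with an auction.\label{alg:main}}
Set $R\gets M$, and $w_k\gets1$, $D_k\gets\emptyset$, $U_k\gets0$ for all $k\in N$\;
Give all slices of each chore $j$ to an agent $k$ minimizing $c_{kj}$\;
\While{some agent holds fewer than $K$ slices\label{line:init}}{
  call $\Shed(k)$ for an agent $k$ who holds more than $K$ slices\;
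}
\For{$i=1,\dots,n,1,\dots,n,\dots$}{
  Let $g\in R$ minimize $c_{ig}$, and set $U_i\gets U_i+c_{ig}$\label{line:name}\;
  $\Fill(i)$\label{line:picker}\;
  \For{$r=1,\dots,K$}{
    Let $h$ be an agent who holds a slice of $g$\;
    $\Fill(h)$\;
    Discard one slice of $g$ held by $h$\;
  }
  Set $R\gets R-g$ and $D_i\gets D_i+g$\;
}
\end{algorithm}

The loop in Line~\ref{line:init} can always choose an agent $k$, because there are $mK\ge nK$ slices.
Algorithm~\ref{alg:main} ends only by halting inside a call of $\Fill$, in the middle of a turn.
We then round the slices to whole chores as described below.

\subsection{Proof of Theorem~\ref{thm:main}}

We start with two properties of the fair part.
The second says that one more chore from $R$ makes any other fair part at least as costly as an agent's own.

\begin{lemma}\label{lem:picks}
During any turn, for every agent $k$ and every chore $j\in R$:
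\begin{enumerate}
\item[(a)] $c_{kj}\ge U_k/m$;
\item[(b)] $c_k(D_l+j)\ge U_k$ for every agent $l\ne k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $k$ has named $s\le m$ chores, which cost her $d_1,\dots,d_s$ in order, so that $U_k=d_1+\dots+d_s$.
The case $s=0$ is trivial.
Every chore that was in $R$ at the start of her $r$-th turn costs her at least $d_r$.
Since $R$ only shrinks, $c_{kj}\ge d_r$ for all $r\le s$, which gives (a).

For each $r<s$, agent $l$ completed a turn between the $r$-th and the $(r+1)$-st turn of $k$.
The chore added to $D_l$ in that turn costs $k$ at least $d_r$.
Hence $c_k(D_l)\ge d_1+\dots+d_{s-1}$, and adding $c_{kj}\ge d_s$ gives (b).
\end{proof}

Next we record the invariants of the efficient part.

\begin{lemma}\label{lem:invariants}
Property (a) below holds whenever slices are held, and properties (b) and (c) hold at all times after the loop in Line~\ref{line:init}.
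\begin{enumerate}
\item[(a)] If $k$ holds a slice of $j$, then $w_kc_{kj}\le(1+\eta)p_j$.
\item[(b)] Every agent holds at least $K$ slices.
\item[(c)] $\ell_k\ge\lambda\, c_k(D_k)$ for every $k$. Moreover, if a slice of the pending chore $g$ has been discarded, then the picker $i$ has $\ell_i\ge\lambda\, c_i(D_i+g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An agent receives a slice of $j$ only when $w_kc_{kj}=p_j$.
Her weight is multiplied by $1+\eta$ only when this equality holds for all the slices she has.
Weights never decrease, so neither do prices, and (a) follows.

When the loop in Line~\ref{line:init} ends, every agent $k$ has at least $K$ slices and $\ell_k\ge\lambda U_k=0$.
From then on, an agent loses a slice only when she is overloaded.
This is true of the arguments of $\Shed$, and of agent $h$ when $\Fill(h)$ returns.
So (b) is preserved, and no loss of a slice brings $\ell_k$ below $\lambda U_k$.

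The only other event that can violate $\ell_k\ge\lambda U_k$ is the increase of $U_i$ in Line~\ref{line:name}.
Just before it we have $\ell_i\ge\lambda\,c_i(D_i)$, and $\ell_i$ does not decrease during the call in Line~\ref{line:picker}.
If that call returns, then $i$ is overloaded, so $\ell_i\ge\lambda U_i$ holds again before any slice of $g$ is discarded.
This proves (c).
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} halts after $O\big(m^3n^4(1+\eps^{-2})(1+\log C)\big)$ calls of $\Shed$.
\end{lemma}
\begin{proof}
Consider a sequence of consecutive calls of $\Shed$ in which some agent $h$ is never the argument.
Suppose that at its start
\begin{equation}\label{eq:start}
w_k\ge\frac{w_h}{(1+\eta)C}\qquad\text{for all }k\in N.
\end{equation}
The weight $w_h$ is constant during the sequence.
When $w_k$ is raised, agent $k$ holds a slice of some chore $j$ with $w_kc_{kj}=p_j\le w_hc_{hj}$, so $w_k\le Cw_h$ at that moment.
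Thus there are at most $\rho=n(2+2\log_{1+\eta}C)$ raises in total.
While the weights are unchanged, each slice is handed over at most once, because its new holder attains the price.
The sequence therefore has at most $\rho+mK(\rho+1)$ calls.

This bound applies to each call $\Fill(h)$.
Indeed, $h$ holds a slice of some chore $j$, and Lemma~\ref{lem:invariants}(a) gives $w_hc_{hj}\le(1+\eta)w_kc_{kj}$ for all $k$, which implies~\eqref{eq:start}.
It also applies to any initial segment of the loop in Line~\ref{line:init}, where all weights start at $1$.
There we take $h$ to be an agent with fewer than $K$ slices just before the last call of the segment.
She has never been an argument, since an argument keeps at least $K$ slices from then on.

After each completed turn, exactly $K|R|$ slices are held, so $|R|\ge n$ by Lemma~\ref{lem:invariants}(b).
Hence at most $m-n$ turns are completed, and the algorithm halts after at most $m(K+1)$ calls of $\Fill$.
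Finally, $\log_{1+\eta}C\le(1+1/\eta)\ln C$ and $1/\eta=O(mn(1+\eps^{-2}))$, which gives the stated bound.
\end{proof}

From now on, all quantities refer to the moment at which the algorithm halts.
Let $i$ be the picker and $g$ the pending chore.
No agent is overloaded.
Call a chore of $R$ \emph{whole} if all its $K$ slices are held.
Every chore of $R-g$ is whole, while $g$ may or may not be.
The following lemma rounds the slices; we prove it in Section~\ref{sec:rounding}.

\begin{lemma}\label{lem:rounding}
In polynomial time we can find disjoint sets $B_1,\dots,B_n\subseteq R$ such that:
\begin{enumerate}
\item[(a)] every whole chore belongs to some $B_k$;
\item[(b)] if $j\in B_k$, then $k$ holds a slice of $j$;
\item[(c)] each $B_k$ contains a chore $t_k$ with $c_k(B_k-t_k)\le U_k/\eps$.
\end{enumerate}
\end{lemma}

Let $D'_k=D_k$ for all $k$, except that $D'_i=D_i+g$ if $g$ belongs to none of the sets $B_k$.
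We output the current weights and the bundles
\[
A_k=D'_k\cup B_k .
\]
By Lemma~\ref{lem:rounding}(a), these bundles partition $M$.
For every agent $k$ we have
\begin{equation}\label{eq:fairpart}
c_k(D'_k)\le U_k\qquad\text{and}\qquad \lambda\,c_k(D'_k)\le\ell_k .
\end{equation}
The first inequality follows from the definition of $U_k$.
The second is Lemma~\ref{lem:invariants}(c): if $g$ was added to $D'_i$, then $g$ is not whole, so one of its slices has been discarded.

\paragraph{Fairness.}
Let $k\ne l$ be two agents.
By~\eqref{eq:fairpart} and Lemma~\ref{lem:rounding}(c),
\[
c_k(A_k-t_k)=c_k(D'_k)+c_k(B_k-t_k)\le\Big(1+\frac1\eps\Big)U_k .
\]
The bundle $A_l$ contains $D_l$ and the chore $t_l\in R$, so $c_k(A_l)\ge U_k$ by Lemma~\ref{lem:picks}(b).
Hence $\mathbf A$ is $(1+1/\eps)$-EF1.

\paragraph{Efficiency.}
Each chore of $R$ has at most $K$ slices and belongs to at most one set $B_k$.
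Lemmas~\ref{lem:invariants}(a) and~\ref{lem:rounding}(b) therefore give
\[
\sum_k w_k\ell_k\le(1+\eta)\,p(R)
\qquad\text{and}\qquad
\sum_k w_k\,c_k(B_k)\le(1+\eta)\,p(R).
\]
Combining these bounds with~\eqref{eq:fairpart} and~\eqref{eq:parameters}, we obtain
\[
\sum_k w_k\,c_k(A_k)
\le\frac1\lambda\sum_k w_k\ell_k+\sum_k w_k\,c_k(B_k)
\le(1+\eta)\Big(1+\frac1\lambda\Big)p(R)
\le(1+\eps)\,p(M).
\]
This is~\eqref{eq:certificate}, and $\mathbf A$ is $(1+\eps)$-fPO by Lemma~\ref{lem:certificate}.

\paragraph{Running time.}
By Lemma~\ref{lem:time}, the number of steps is polynomial.
Every weight is a power of the rational number $1+\eta$, with an exponent no larger than the number of steps.
So all numbers have polynomial length, and all comparisons can be made exactly.
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Lemma~\ref{lem:rounding}}\label{sec:rounding}

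We use Hall's theorem and the following theorem of Mendelsohn and Dulmage~\cite{md}.
\emph{Let $S$ and $T$ be sets of vertices on opposite sides of a bipartite graph. If some matching covers $S$ and some matching covers $T$, then some matching covers $S\cup T$.}
Such a matching can be found by a maximum-weight matching computation, in which the weight of an edge is its number of endpoints in $S\cup T$.

\paragraph{Blocks.}
Each agent lists her slices from the costliest to the cheapest.
If she holds more than $K$ slices, she sets the last one aside.
She groups the other slices, in order, into \emph{blocks} of $K$ slices, of which only the last may be smaller.
By Lemma~\ref{lem:invariants}(b), her \emph{first block} has exactly $K$ slices.
Form a bipartite graph between all the blocks and the chores of $R$, joining a block to a chore if it contains a slice of that chore.

Let $J$ be a set of whole chores.
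At most $n=K-1$ slices were set aside, so more than $K(|J|-1)$ slices of chores in $J$ lie in blocks.
A block has at most $K$ slices, so $J$ has at least $|J|$ neighbors.
By Hall's theorem, some matching covers all whole chores.

Similarly, any $q$ first blocks contain $qK$ slices, and these come from at least $q$ chores.
So some matching covers all $n$ first blocks.

Take a matching that covers both the whole chores and the first blocks.
Let $B_k$ be the set of chores matched to the blocks of agent $k$, and let $t_k$ be the chore matched to her first block.
Properties (a) and (b) are immediate.

\paragraph{The cost of a rounded bundle.}
Fix an agent $k$.
If she has only one block, then $B_k=\{t_k\}$ and (c) holds.
Suppose that she has $q\ge2$ blocks, and let $z_1\ge\dots\ge z_s$ be the costs to her of her slices.
Her last block is non-empty and her last slice was set aside, so
\begin{equation}\label{eq:lastblock}
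(q-1)K+1\le s-1.
\end{equation}
She holds more than $K$ slices and is not overloaded.
Hence
\begin{equation}\label{eq:notoverloaded}
z_2+\dots+z_s<\lambda U_k .
\end{equation}

For $2\le r\le q$, a chore matched to her $r$-th block costs her at most
\[
K\cdot z_{(r-1)K+1}\le z_{(r-2)K+2}+\dots+z_{(r-1)K+1}.
\]
As $r$ runs from $2$ to $q$, the index ranges on the right partition $\{2,\dots,(q-1)K+1\}$.
By~\eqref{eq:lastblock}, none of them contains $s$.
Summing over $r$ and using~\eqref{eq:notoverloaded}, we get
\[
c_k(B_k-t_k)\le z_2+\dots+z_{s-1}<\lambda U_k-z_s .
\]
The last slice belongs to a chore of $R$, so $z_s\ge U_k/(mK)$ by Lemma~\ref{lem:picks}(a).
Therefore
\[
c_k(B_k-t_k)<\Big(\lambda-\frac1{mK}\Big)U_k=\frac{U_k}{\eps},
\]
which proves (c). \qed

\section{Discussion and Future Directions}

We have shown that $\beta$-EF1 and $\gamma$-fPO can be achieved together in polynomial time for all constants $\beta,\gamma>1$ with $(\beta-1)(\gamma-1)\ge1$.
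Unless all of PPAD is solvable in polynomial time, the hardness of the exact problem therefore does not extend to these factors.

Several questions remain.
First, we do not know what happens below this curve.
In particular, our result does not decide whether both factors can approach $1$ at the same time, which is part of Open Question~4 in~\cite{ppad}.
Our analysis credits the fair part with no efficiency, and it uses only one chore of each efficient part to limit envy.
An algorithm in which one part serves both purposes might do better.

Second, our fairness factor is always larger than $1$.
It would be interesting to compute an exactly EF1 allocation that is $\gamma$-fPO for some constant $\gamma$.

Finally, one may ask for the same trade-off when the agents have unequal entitlements.
The auction accepts arbitrary targets, so the missing piece is a weighted counterpart of Lemma~\ref{lem:picks}(b).

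\appendix

\section{Zero Costs and Few Chores}\label{app:general}

We extend Theorem~\ref{thm:main} to all instances.

\paragraph{Fewer chores than agents.}
Suppose that all costs are positive and $m<n$.
If $m=0$, take empty bundles and unit weights.
Otherwise, run the algorithm on the first $m$ agents only; the proof above is valid for any positive number of agents.
By Lemma~\ref{lem:rounding}(c) each of them receives a chore, and hence exactly one.
Give every other agent $k$ the empty bundle and the weight $w_k=\max_j p_j/c_{kj}$, which changes no price.
Then~\eqref{eq:certificate} still holds, and the allocation is EF1 because no bundle has more than one chore.

\paragraph{Zero costs.}
Let $Z$ be the set of chores that cost $0$ for at least one agent.
Solve the instance on $M\setminus Z$, where all costs are positive.
Then give each chore of $Z$ to an agent for whom it costs $0$.
No agent's cost for her own bundle changes, and the chores of $Z$ have price $0$, so~\eqref{eq:certificate} is preserved.
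An agent's cost for another bundle can only increase.
Thus an agent whose bundle was non-empty can drop the same chore as before, and an agent whose bundle was empty still has cost $0$.
The allocation remains $(1+1/\eps)$-EF1.

\end{document}
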